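\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\NA}{{\rm NA}}
\newcommand{\MA}{{\rm MA}^{\rm NA}}
\newcommand{\CPSH}{{\rm CPSH}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\dv}{{\rm div}}
\newcommand{\lct}{{\rm lct}}
\newcommand{\triv}{{\rm triv}}
\newcommand{\supp}{{\rm Supp}}
\newcommand{\ddc}{{\rm dd^c}}
\newcommand{\Am}{A_{\max}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
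\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Mixed Monge-Amp\`ere measures of big models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Chi Li's formulas for the non-Archimedean Monge-Amp\`ere measure and Mabuchi functional of a big model to several models. The main step is a bound for the log discrepancy on the support of a mixed Monge-Amp\`ere measure. It holds for all continuous psh metrics and is sharp on projective space. We also show that the finite support in Li's theorem does not survive mixing: a mixed measure of big models can have an atom at a valuation that is not quasi-monomial. In an appendix, we show that metrics of finite entropy do not form a convex set.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a complex projective manifold of dimension $n$ and $L$ an ample $\Q$-line bundle. A model $(\cX,\cL)$ of $(X,L)$ is a test configuration with no positivity assumption on $\cL$. It determines a continuous non-Archimedean psh metric $\phi_\cL$. For a normal big model with central fibre $\sum_E b_EE$, Li \cite[Theorem 1.1]{Li21} proved that
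\begin{equation}\label{eq-Li}
\begin{split}
\MA(\phi_\cL)&=\sum_E b_E\left(\la\bar\cL^n\ra\cdot E\right)\delta_{x_E},\\
{\bf M}^\NA(\phi_\cL)&=\la\bar\cL^n\ra\cdot\Big(K^{\log}_{\bar\cX/\PP^1}+\frac{\underline S}{n+1}\bar\cL\Big).
\end{split}
\end{equation}
These formulas reduced the uniform Yau-Tian-Donaldson conjecture to a conjecture on Fujita approximations, which Trusiani \cite{Tru26} has now proved. Other versions of the correspondence are due to Boucksom-Jonsson \cite{BoJ25} and Darvas-Zhang \cite{DZ25}. Finitely supported Monge-Amp\`ere measures have also been studied in K\"ahler classes \cite{MW25} and in big classes \cite{RW26}.

Formula \eqref{eq-Li} concerns one model at a time. It cannot be polarized, because the envelope $\cL\mapsto\phi_\cL$ is not additive. In particular it does not say whether the Mabuchi functional is finite at the average of two model metrics. The purpose of this paper is to treat the mixed case.

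We refer to section \ref{sec-prel} for the notation. Let $\lct(L)>0$ be the global log canonical threshold of $L$. Let $\gamma(L)$ be the infimum of the rational $\gamma\ge0$ such that $\gamma L-K_X-(n+1)H$ is semiample for some very ample $H$. Set
\[
\kappa(L)=1+\gamma(L)/\lct(L).
\]
This number is unchanged by rescaling $L$, and it equals $1$ on $\PP^n$.

\begin{thm}\label{thm-main}
Let $\cX$ be a dominating SNC model of $X$. In the limits below, $\cY$ runs over the SNC models dominating $\cX$.
\begin{enumerate}[(i)]
\item For $1\le i\le n$, let $(\cX,\cL_i)$ be a big model of $(X,L_i)$ with $L_i$ ample. Let $A_i$ be the maximum of $A_X(x_E)$ over the components $E$ of $\cX_0$ with $\la\bar\cL_i^n\ra\cdot E>0$. Then $\mu=\MA(\phi_{\cL_1},\dots,\phi_{\cL_n})$ satisfies
\begin{gather}
\mu=\lim_\cY\sum_{E\subset\cY_0}b_E\left(\la\bar\cL_1\cdots\bar\cL_n\ra\cdot E\right)\delta_{x_E},\label{eq-mixed}\\
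\supp\,\mu\subseteq\Big\{A_X\le\sum_i\kappa(L_i)A_i\Big\}.\label{eq-supp}
\end{gather}
Its entropy is the increasing limit
\begin{equation}\label{eq-ent}
\int A_X\,d\mu=\lim_\cY\,\la\bar\cL_1\cdots\bar\cL_n\ra\cdot K^{\log}_{\bar\cY/X_{\PP^1}}\le(L_1\cdots L_n)\sum_i\kappa(L_i)A_i.
\end{equation}
\item Let $(\cX,\cL_1),\dots,(\cX,\cL_r)$ be big models of $(X,L)$. For $t_j\ge0$ with $\sum t_j=1$, set $\Pi^p_t=\sum t_{j_1}\cdots t_{j_p}\la\bar\cL_{j_1}\cdots\bar\cL_{j_p}\ra$, summing over all $p$-tuples. Then
\begin{equation}\label{eq-M}
{\bf M}^\NA\Big(\sum_jt_j\phi_{\cL_j}\Big)=\lim_\cY\,\Pi^n_t\cdot K^{\log}_{\bar\cY/\PP^1}+\frac{\underline S}{n+1}\Pi_t^{n+1}.
\end{equation}
This is finite, and is a polynomial of degree at most $n+1$ in $t$.
\end{enumerate}
\end{thm}

When all the models coincide, the limits are stationary and we get back \eqref{eq-Li}. The identity \eqref{eq-mixed} follows readily from the definitions in \cite{BFJ09}. The substance of the theorem is \eqref{eq-supp} and the resulting finiteness. We deduce it from \eqref{eq-Li} and a general estimate. For a continuous psh metric $\phi$, put
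\[
\Am(\phi)=\sup\{A_X(v);\ v\in\supp\,\MA(\phi)\}\in[0,+\infty].
\]

\begin{thm}\label{thm-bound}
If $\phi_1,\dots,\phi_r$ are continuous psh metrics on ample $\Q$-line bundles $L_1,\dots,L_r$, then the metric $\sum\phi_i$ on $\sum L_i$ satisfies
\begin{equation}\label{eq-bound}
\Am(\phi_1+\dots+\phi_r)\le\sum_i\kappa(L_i)\Am(\phi_i).
\end{equation}
In particular $\Am$ is subadditive on $\PP^n$, and there the coefficient $1$ cannot be lowered for $r=n$.
\end{thm}

No integrability condition on $A_X$ can take the place of boundedness here, even if one only asks for $\sum\phi_i$ to have finite entropy (Proposition \ref{prop-app}).

Comparing with \eqref{eq-Li}, one would hope for more than \eqref{eq-supp}: that $\mu$ lives on a dual complex, or at least on the union of all dual complexes. This is false.

\begin{thm}\label{thm-ex}
In every sufficiently large dimension there are a polarized rational manifold $(X,L)$, a big model $(\cX,\cL)$ and the metric $\psi$ of a semiample test configuration such that
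\[
\MA(\phi_\cL,\psi,\phi_\triv,\dots,\phi_\triv)
\]
has an atom at a valuation whose value group contains $\Z[1/7]$. This valuation is not quasi-monomial.
\end{thm}

We do not know the smallest dimension in which this occurs. The closest earlier example is due to Boucksom-Jonsson \cite{BoJ23b}. Using a construction of Lesieutre, they found a metric with finite atomic Monge-Amp\`ere measure that does not factor through the retraction to any dual complex. Theorem \ref{thm-ex} puts mass outside all dual complexes at once.

The closest predecessor of Theorem \ref{thm-bound} is the inequality in \cite{Tru26} which bounds the discrepancy of a Rees valuation of an ideal by a dimensional constant times the gap between the ideal and its multiplier ideal. We also control that gap, using global generation as in \cite{BFJ16} and subadditivity \cite{DEL00}. To avoid losing a constant, we then use a valuative form of the bootstrap behind the $L^{2/m}$ extension theorem of Berndtsson-P\u{a}un \cite{BP10}, and differentiate the energy in the direction of $A_X$. Perturbations by the log discrepancy appear in \cite{DZ25}.

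The paper is organized as follows. Section \ref{sec-prel} collects the facts we use. Theorems \ref{thm-bound} and \ref{thm-main} are proved in section \ref{sec-formula}, and Theorem \ref{thm-ex} in section \ref{sec-ex}. The appendix contains the example on finite entropy.

\section{Preliminaries}\label{sec-prel}

\subsection{Non-Archimedean metrics and their mixed measures}

We follow \cite{BoJ22}. Let $X^\NA$ be the Berkovich space of $X$ over the trivially valued field $\C$. Its points are semivaluations $v$, and $\log|s|(v)=-v(s)$. The set $X^\dv$ of rational multiples of divisorial valuations, including the trivial one, is dense. We identify a metric $\phi$ with the function $\phi-\phi_\triv$. The metrics of semiample test configurations form the set $\cH(L)$ of functions
\[
m^{-1}\max_j(\log|s_j|+\lambda_j),
\]
where $\lambda_j\in\Q$ and the $s_j\in H^0(X,mL)$ have no common zero. Their uniform limits form the set $\CPSH(L)$ of continuous psh metrics. The mixed measure $\MA(\phi_1,\dots,\phi_n)$ is positive, has mass $L_1\cdots L_n$, is multilinear in the pairs $(L_i,\phi_i)$, and is continuous under uniform convergence. We use the following results, for $L$ ample.

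\begin{enumerate}
\item[(P1)] (Domination principle, \cite{BFJ15,BoJ22}.) If $\phi,\psi\in\CPSH(L)$ and $\psi\le\phi$ on $\supp\,\MA(\phi)$, then $\psi\le\phi$.
\item[(P2)] (\cite{BFJ15,BoJ22}.) For continuous $f$, the envelope $P(f)=\sup\{\psi\in\cH(L);\psi\le f\}$ lies in $\CPSH(L)$. For $\phi\in\CPSH(L)$, the Monge-Amp\`ere energy satisfies
\[
\frac{d}{d\epsilon}\Big|_{\epsilon=0}{\bf E}^\NA(P(\phi+\epsilon f))=\int f\,\MA(\phi).
\]
\item[(P3)] (\cite{BoJ22}.) If $\phi\in\CPSH(L)$ and $T>0$, then $v\mapsto T\phi(v/T)$ lies in $\CPSH(L)$. Its measure is the image of $\MA(\phi)$ under $v\mapsto Tv$.
\end{enumerate}

For the examples we need the local theory of Chambert-Loir and Ducros \cite{CLD12} (see also \cite[\S8]{BE21}). On an open set $U\subseteq X^\NA$, consider functions which are locally uniform limits of finite maxima of functions $q\log|g|+c$, with $q,c\in\Q$ and $g$ a rational function that is locally invertible. For such functions, $\ddc u_1\wedge\dots\wedge\ddc u_n$ is a positive Radon measure. It is local, multilinear and continuous under locally uniform convergence. For local potentials of continuous psh metrics it is the mixed measure above. If $g_1,\dots,g_n$ are algebraically independent and regular on $U$, then
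\begin{equation}\label{eq-Gauss}
\bigwedge_{i=1}^n\ddc\max(\log|g_i|,c_i)=\sum_{x\in U,\ g(x)=\zeta}\deg_x(g)\,\delta_x.
\end{equation}
Here $\zeta$ is the Gauss point with $\log|g_i|=c_i$, and $\deg_x(g)$ is the degree of the extension of completed residue fields.

Write $S=\ddc u_2\wedge\dots\wedge\ddc u_n$. If $u\ge u'$ near $y$ and $u(y)=u'(y)$, then
\begin{equation}\label{eq-contact}
(\ddc u\wedge S)(\{y\})\ge(\ddc u'\wedge S)(\{y\}).
\end{equation}
Indeed, $\max(u,u'+\epsilon)$ equals $u'+\epsilon$ near $y$ and tends to $u$ uniformly on a fixed neighbourhood of $y$. The mass of a compact set is upper semicontinuous under weak convergence.

\subsection{Models and positive intersection products}

A model $(\cX,\cL)$ is a $\C^*$-equivariant flat projective family over $\C$, with a linearized $\Q$-line bundle, identified with $(X,L)\times\C^*$ over $\C^*$. Let $t$ be the coordinate on $\C$, and let a bar denote the trivial compactification over $\PP^1$. The model is dominating if it maps to $X_\C=X\times\C$, and SNC if $(\cX,\cX_0^{\rm red})$ is a simple normal crossing pair. As in \cite{Li21}, it is big if $\bar\cL$ is big and the absolute and relative base ideals of $m\bar\cL$ agree for sufficiently divisible $m$. This can be arranged by adding a large multiple of $\cX_0$ to $\cL$.

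Let $\sigma(v)$ be the $\C^*$-invariant extension of $v$ with $\sigma(v)(t)=1$. A component $E$ of $\cX_0$, of multiplicity $b_E$, defines $x_E\in X^\dv$ by $\sigma(x_E)=b_E^{-1}\ord_E$. A $\Q$-Cartier divisor $D$ supported on the central fibre defines the model function $f_D(v)=\sigma(v)(D)$. Model functions are dense in $C^0(X^\NA)$. A flag ideal is an invariant ideal $\fa$ on $X_\C$ cosupported in $\{t=0\}$, and we put $\log|\fa|(v)=-\sigma(v)(\fa)$.

If $\cX$ is dominating and $\cL=L_\C+D$, then $\phi_\cL=P(f_D)$. Let $\cL_m$ be $m^{-1}$ times the moving part of $m\cL$ on a resolution of its base ideal. Then $\phi_{\cL_m}\in\cH(L)$ converges uniformly to $\phi_\cL$ as $m$ becomes divisible \cite[Theorem 8.5]{BFJ16}. We omit pullbacks from the notation.

The log discrepancy $A_X:X^\NA\to[0,+\infty]$ is homogeneous, and is the largest lower semicontinuous extension of its restriction to $X^\dv$. So an inequality $f\le A_X$ with $f$ continuous can be checked on $X^\dv$. For a dominating SNC model $\cY$, let $A_\cY$ be the model function of
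\[
K^{\log}_{\bar\cY/X_{\PP^1}}=K_{\bar\cY/X_{\PP^1}}+\cY_0^{\rm red}-\cY_0=K^{\log}_{\bar\cY/\PP^1}-K_X.
\]
The net $A_\cY$ increases to $A_X$ (see \cite[Appendix A]{BoJ23a} for these facts).

With $\underline S=-nK_X\cdot L^{n-1}/L^n$, the Mabuchi functional is
\begin{equation}\label{eq-CT}
{\bf M}^\NA={\bf H}^\NA+{\bf R}^\NA+\underline S\,{\bf E}^\NA,\qquad{\bf H}^\NA(\phi)=\int A_X\,\MA(\phi).
\end{equation}
The functionals ${\bf R}^\NA$ and ${\bf E}^\NA$ are continuous under uniform convergence. On a dominating semiample test configuration they equal $\bar\cL^n\cdot K_X$ and $\bar\cL^{n+1}/(n+1)$.

The positive product $\la\bar\cL_1\cdots\bar\cL_p\ra$ of big classes is the least upper bound of the products $N_1\cdots N_p$, where $N_i$ is nef on a blowup and $\bar\cL_i-N_i$ is an effective $\Q$-divisor \cite[Definition 2.5]{BFJ09}. It has an incarnation on every smooth blowup, and on each of them
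\begin{equation}\label{eq-mov}
\la\bar\cL_1\cdots\bar\cL_p\ra=\lim_m\bar\cL_{1,m}\cdots\bar\cL_{p,m}.
\end{equation}
To see this, take $N_i$ as above and write $\bar\cL_i=H_i+F_i$ on the same blowup, with $H_i$ ample and $F_i$ effective. The ample divisor $(1-\epsilon)N_i+\epsilon H_i$ is dominated by $\bar\cL_{i,m}$ for $m$ sufficiently divisible. So the product in \eqref{eq-mov} lies between $(1-\epsilon)^pN_1\cdots N_p$ and $\la\bar\cL_1\cdots\bar\cL_p\ra$.

\section{Mixed positive intersection formula}\label{sec-formula}

In proving \eqref{eq-bound}, we can assume that the $L_i$ are line bundles, that $\sup\phi_i=0$, and that each $\Am(\phi_i)$ is finite. We first use the domination principle to control multiplier ideals.

\begin{lem}\label{lem-mult}
Let $L$ be an ample line bundle and $\phi\in\CPSH(L)$ with $\sup\phi=0$. Let $\fa$ be a flag ideal such that $kL_\C\otimes\fa$ is globally generated and $k^{-1}\log|\fa|\le\phi$. Then for all integers $m\ge1$,
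\[
\log|\cJ(\fa^{m/k})|\le m\phi+\kappa(L)\Am(\phi)+1.
\]
\end{lem}
\begin{proof}
Put $\fb=\cJ(\fa^{m/k})$ and choose $\gamma,H$ as in the definition of $\gamma(L)$. By Nadel vanishing and Castelnuovo-Mumford regularity relative to $\C$, the sheaf $(K_X+(n+1)H+mL)_\C\otimes\fb$ is globally generated (see \cite[Appendix B]{BFJ16}). Hence $(m+\gamma)^{-1}\log|\fb|\in\cH(L)$.

The definition of $\fb$ gives $\log|\fb|\le m\phi+A_X+1$. Also $v(s)\le lA_X(v)/\lct(L)$ for nonzero $s\in H^0(X,lL)$, which gives $\phi\ge-A_X/\lct(L)$. On the support of $\MA(\phi)$ we therefore have
\[
\log|\fb|\le(m+\gamma)\phi+\Big(1+\frac{\gamma}{\lct(L)}\Big)\Am(\phi)+1.
\]
By (P1) this holds everywhere. Now use $\phi\le0$ and let $\gamma\to\gamma(L)$.
\end{proof}

Set $L=\sum L_i$, $\phi=\sum\phi_i$ and $B=\sum\kappa(L_i)\Am(\phi_i)$.

\begin{lem}\label{lem-boot}
Let $s\in H^0(X,mL)$ be nonzero, $\lambda\in\R$ and $p\ge1$. If $\log|s|+\lambda\le m\phi+pA_X$, then
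\[
\log|s|+\lambda\le m\phi+p(B+2r+1).
\]
\end{lem}
\begin{proof}
The number $\delta=\sup(\log|s|+\lambda-m\phi)$ is finite. Averaging the two upper bounds $pA_X$ and $\delta$, we get
\[
\log|s|+\lambda-m\phi\le A_X+(1-p^{-1})\delta.
\]
Choose $k$ and flag ideals $\fa_i$, with $kL_{i,\C}\otimes\fa_i$ globally generated, such that $\phi_i-m^{-1}\le k^{-1}\log|\fa_i|\le\phi_i$. Put $\fa=\prod\fa_i$ and $l=\lceil(1-p^{-1})\delta-\lambda\rceil+r$. Then
\[
\log|s|-l\le\tfrac mk\log|\fa|+A_X.
\]
Evaluating at the trivial valuation shows that $l\ge0$. The log discrepancy of $\sigma(v)$ on $X_\C$ is $A_X(v)+1$. So, on an equivariant log resolution of $\fa$ that is an isomorphism over $\C^*$, the last inequality shows that $t^ls$ is a section of $mL_\C\otimes\cJ(\fa^{m/k})$.

By subadditivity \cite{DEL00}, $\cJ(\fa^{m/k})\subseteq\prod\cJ(\fa_i^{m/k})$. Lemma \ref{lem-mult} then gives $\log|s|-l\le m\phi+B+r$. Hence
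\[
\delta\le\lambda+l+B+r\le(1-p^{-1})\delta+B+2r+1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bound}]
Put $B'=B+2r+1$, and fix $\cY$ and $\epsilon>0$. Let $\psi\in\cH(L)$ satisfy $\psi\le\phi+\epsilon A_\cY$. We can write $\psi=m^{-1}\max(\log|s_j|+\lambda_j)$ with $m\epsilon\ge1$. Lemma \ref{lem-boot} with $p=m\epsilon$ gives $\psi\le\phi+\epsilon B'$. Thus
\[
P(\phi+\epsilon A_\cY)=P(\phi+\epsilon\min(A_\cY,B')).
\]
By (P2), $A_\cY$ and $\min(A_\cY,B')$ have the same integral against $\MA(\phi)$. So $A_\cY\le B'$ on its support. Since $\cY$ is arbitrary, $\Am(\phi)\le B+2r+1$.

Apply this to the metrics $T\phi_i(\cdot/T)$. By (P3), $T\Am(\phi)\le TB+2r+1$. Letting $T\to+\infty$ proves \eqref{eq-bound}.

For sharpness, let $z_0,\dots,z_n$ be homogeneous coordinates on $\PP^n$, and let $N\ge2$. For $1\le i\le n$ put
\[
\phi_i=N^{-1}\max\Big(-1,\ \log|z_i|,\ \max_{j\ne0,i}N\log|z_j|\Big)\in\cH(\mathcal O(1)).
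\]
The ideal generated by $t$, $z_i$ and these $z_j^N$ has a single Rees valuation. So $\MA(\phi_i)$ is carried by the trivial valuation and by the monomial valuation at $o=[1:0:\dots:0]$ with weight $1$ on $z_i$ and $1/N$ on the other coordinates. Hence $\Am(\phi_i)\le1+(n-1)/N$. Near $\ord_o$ we have $\phi_i=N^{-1}\max(\log|z_i|,-1)$. By \eqref{eq-Gauss}, the mixed measure charges $\ord_o$. Thus $\Am(\sum\phi_i)\ge n$, and we let $N\to+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}.(i)]
Let $D$ be supported on $\cY_0$. By the definition of the mixed measure of test configurations, uniform convergence and \eqref{eq-mov},
\begin{equation}\label{eq-pair}
\int f_D\,d\mu=\lim_m\bar\cL_{1,m}\cdots\bar\cL_{n,m}\cdot D=\la\bar\cL_1\cdots\bar\cL_n\ra\cdot D.
\end{equation}
Taking $D=E$ and $D=\cY_0$ shows that the sums in \eqref{eq-mixed} are positive measures with the same mass as $\mu$. Since $f_D(x_E)=b_E^{-1}\ord_E(D)$, they give $f_D$ the integral \eqref{eq-pair} on $\cY$ and on every higher model. This proves \eqref{eq-mixed}.

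By \eqref{eq-Li}, $\Am(\phi_{\cL_i})=A_i$. Since $n!\,\mu\le\MA(\sum\phi_{\cL_i})$, Theorem \ref{thm-bound} gives \eqref{eq-supp}. Finally, \eqref{eq-ent} follows from \eqref{eq-pair} with $f_D=A_\cY$, by monotone convergence for increasing nets of continuous functions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}.(ii)]
Let $\phi=\sum t_j\phi_{\cL_j}$. Expanding $\MA(\phi)$ and applying \eqref{eq-ent} to each term, we get
\[
{\bf H}^\NA(\phi)=\lim_\cY\Pi_t^n\cdot K^{\log}_{\bar\cY/X_{\PP^1}},
\]
which is a polynomial in $t$ with finite coefficients. For rational $t$, the metrics $\sum t_j\phi_{\cL_{j,m}}$ come from semiample test configurations and converge uniformly to $\phi$. So \eqref{eq-mov} gives ${\bf R}^\NA(\phi)=\Pi^n_t\cdot K_X$ and ${\bf E}^\NA(\phi)=\Pi_t^{n+1}/(n+1)$. These identities extend to real $t$ by continuity, and \eqref{eq-M} follows from \eqref{eq-CT}.
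\end{proof}

\section{An atom outside all dual complexes}\label{sec-ex}

The construction has two classical ingredients. One is the infinitely singular eigenvaluation of a H\'enon map (see \cite{FJ07}). The other is Poincar\'e series of the kind that give functions on cusp singularities (see \cite{Tsu83}). We use such series to wind a ray of valuations $v_T$ infinitely often around a cycle of charts in a finitely generated field. Concavity in $T$ gives an upper bound for the envelope of a big divisor. Nef divisors glued from the charts give a matching lower bound, in which the Green function of the H\'enon map appears.

\subsection{The H\'enon valuation}

Put $d=7$. Define polynomials $x_i\in\C[x_0,x_1]$ for $i\in\Z$ by
\[
x_{i+1}+x_{i-1}=x_i^d.
\]
For a point $z=(z_0,z_1)$ over a valued extension of $\C$, set $r_i(z)=\log^+|x_i(z)|$ and $\bar r=\max(r_0,r_1)$.

\begin{lem}\label{lem-Henon}
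\begin{enumerate}[(a)]
\item We have $r_i\le d^{|i|}\bar r$. As $N\to+\infty$, $d^{-N}r_N$ converges to a function $G$, uniformly on sets where $\bar r$ is bounded.
\item If $\bar r(z)\le s$ and $\|z-z'\|\le e^{-s}$, then $r_i(z)=r_i(z')$ for all $i\in\Z$.
\item If $r_0=1$ and $r_N=d^{-N}$, then $r_i=d^{-i}$ for $0\le i\le N$.
\item There is a unique semivaluation $\nu$ on $\C[x_0,x_1]$ with $r_i=d^{-i}$ for all $i\ge0$. It is a valuation with residue field $\C$, and $\nu(x_i)=-d^{-i}$ for all $i\in\Z$.
\end{enumerate}
\end{lem}
\begin{proof}
Say that $z$ escapes at $i\ge1$ if $dr_i>r_{i-1}$. In that case $r_{k+1}=dr_k$ for all $k\ge i$.

(a) The inequality holds because $\deg x_i\le d^{|i|}$. Let $k\ge N\ge2$. If $z$ escapes before $N$, then $d^{-k}r_k=d^{-N}r_N$. Otherwise $r_{N-1},r_N\le\bar r$, so $r_k\le d^{k-N}\bar r$. In both cases $|d^{-k}r_k-d^{-N}r_N|\le d^{-N}\bar r$.

(b) Put $\delta_i=|x_i(z)-x_i(z')|$. Suppose that $z$ does not escape at $1,\dots,k$, so that $r_i(z)\le d^{-i}s$ for $0\le i\le k$. As long as $\delta_i\le1$, we have $\delta_{i+1}\le\max(\delta_{i-1},e^{(d-1)r_i(z)}\delta_i)$. By induction, $\delta_i\le\exp(-d^{1-i}s)\le1$ for $1\le i\le k+1$. So the two sequences $r_i$ agree for $0\le i\le k+1$. If $z$ escapes at $k+1$, then so does $z'$, and they agree from then on. Negative indices follow from the symmetry $i\mapsto1-i$.

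(c) Suppose that $i\le N$ is the first positive index with $r_i\ne d^{-i}$. If $r_i>d^{-i}$, then $z$ escapes at $i$ and $r_N>d^{-N}$. If $r_i<d^{-i}$, then $i<N$ and $r_{i+1}=r_{i-1}$. So $z$ escapes at $i+1$, and again $r_N>d^{-N}$. Both cases are impossible.

(d) Replacing $x_i^d$ by $x_{i-1}+x_{i+1}$ lowers the number of factors in a monomial. So the finite products $\prod_{i\ge0}x_i^{k_i}$, with $k_i<d$ for $i\ge1$, span $\C[x_0,x_1]$. Their weights $\sum k_id^{-i}$ are distinct. This gives uniqueness, finiteness on nonzero polynomials, and the residue field. For existence, take the limit of $-d^{-N}\deg_N$, where $\deg_N$ is the degree in the coordinates $(x_N,x_{N+1})$. The values for $i<0$ follow from the recursion.
\end{proof}

\subsection{The function field}

Let $w=(w_1,\dots,w_q)$ be auxiliary variables, as many as are used below. Extend $\nu$ to $\C[w,x_0,x_1]$ by taking the minimum over the coefficients of the monomials in $w$. Let $R$ be the ring of series
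\[
\sum_{\mathbf p\in\Q^3}g_{\mathbf p}\,a^{p_1}b^{p_2}c^{p_3},\qquad g_{\mathbf p}\in\C[w,x_0,x_1],
\]
whose nonzero terms satisfy $|\mathbf p|:=p_1+p_2+p_3\ge0$ and $p_1+\nu(g_{\mathbf p})\ge0$, and which have finitely many terms with $|\mathbf p|$ below any bound. For $T\ge0$, the formula
\[
v_T=\min_{\mathbf p}\big(|\mathbf p|+T(p_1+\nu(g_{\mathbf p}))\big)
\]
defines a valuation on $R$, a Gauss extension of $T\nu$. On each element of $R$ it is concave in $T$, and $v_T\ge v_0\ge0$. We call $v_0$ the order. The ring $R$ is complete for it.

Put $\tau_i=a^{d^{-i}}b^{d^{2i}}$ and $c_i=c^{d^i}$. Then $\tau_i$, $\tau_ix_i$ and $\tau_ic_i^{\pm1}$ lie in $R$, and
\begin{equation}\label{eq-tau}
v_T(\tau_i)=(1+T)d^{-i}+d^{2i}\ge2.
\end{equation}
Fix a large integer $k_*$, and put $\ell=2k_*+2$ and $\eta=\tau_0\tau_\ell$. For $j\in\Z/\ell$ define
\[
\theta_j=\sum_{i\equiv j}\tau_i+\eta w_\bullet,\qquad Z_j=\sum_{i\equiv j}\tau_i^2x_i+\eta w_\bullet,\qquad U^\pm_j=\sum_{i\equiv j}\tau_i^2c_i^{\pm1}+\eta w_\bullet,
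\]
with a different variable $w_\bullet$ in each of these $4\ell$ series. For $1\le k\le k_*$, let $\fc_k$ be the ideal of all sums $\sum_{i'\ge i+2k}g_{ii'}\tau_i\tau_{i'}$ with $g_{ii'}\in R$. Such sums converge by \eqref{eq-tau}.

\begin{lem}\label{lem-div}
With $M=(d^k-1)/2$, we have $\fc_k\subseteq\sum_j\theta_j^MR$.
\end{lem}
\begin{proof}
For $i'\ge i+2k$, the quotient $\tau_i\tau_{i'}/\tau_{i+k}^{2M+1}$ lies in $R$, and its order tends to infinity with $i'$. So a sum in $\fc_k$ with coefficients of order at least $N$ can be written $\sum_lg_l\tau_l^{2M+1}$ with $v_0(g_l)\ge N$. Now
\[
\tau_l^{2M+1}=\tau_l^{M+1}\theta_l^M-\tau_l^{M+1}(\theta_l^M-\tau_l^M).
\]
The last bracket is divisible by $\theta_l-\tau_l$, which is the sum of $\eta w_\bullet$ and of terms $\tau_{l'}$ with $|l-l'|\ge\ell$. So our sum is a combination of the $\theta_j^M$ with coefficients of order at least $N$, plus a sum in $\fc_k$ with coefficients of order at least $N+1$. Iterate and use completeness.
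\end{proof}

If $j$ and $k$ are neither equal nor adjacent in $\Z/\ell$, then
\begin{equation}\label{eq-R0}
\theta_j\theta_k\in\fc_1.
\end{equation}
Moreover the following elements belong to $\fc_{k_*}$:
\begin{gather}
\theta_{j+1}^d\theta_{j-1}^{d^2}-\theta_j^{d^3+1},\label{eq-R1}\\
U_j^+U_j^--\theta_j^4,\qquad\theta_j^{2d}U^+_{j+1}-\theta_{j+1}^2(U_j^+)^d,\label{eq-R2}\\
\theta_j^{2d}(\theta_{j-1}^2Z_{j+1}+\theta_{j+1}^2Z_{j-1})-\theta_{j-1}^2\theta_{j+1}^2Z_j^d.\label{eq-R3}
\end{gather}
Indeed, expand the products. A term that contains neither $\eta$ nor a factor $\tau_i\tau_{i'}$ with $|i-i'|\ge\ell-2$ uses only the indices $i-1,i,i+1$ for a single $i\equiv j$. These terms cancel, by the identities $\tau_{i+1}^d\tau_{i-1}^{d^2}=\tau_i^{d^3+1}$, $c_{i+1}=c_i^d$ and $x_{i+1}+x_{i-1}=x_i^d$.

By Lemma \ref{lem-div}, each element $F$ listed in \eqref{eq-R0}--\eqref{eq-R3} can be written
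\begin{equation}\label{eq-cert}
F=\sum_j\theta_j^{M_F}H_{F,j},\qquad H_{F,j}\in R.
\end{equation}
Here $M_F=3$ in case \eqref{eq-R0}, and $M_F=M_*:=(d^{k_*}-1)/2$ otherwise. First choose the $H_{F,j}$ so that they involve only the $4\ell$ variables $w_\bullet$ used so far. Then, for each $F$ and each $j\ne0$, take a new variable $w_\bullet$, add $\theta_0^{M_F}w_\bullet$ to $H_{F,j}$, and subtract $\theta_j^{M_F}w_\bullet$ from $H_{F,0}$. This preserves \eqref{eq-cert}.

Let $\Sigma\subset R$ be the finite set consisting of $a,b,c,ax_0,ax_1$, the $4\ell$ series and all the $H_{F,j}$. To raise the dimension, we may add further new variables $w_\bullet$ to $\Sigma$. Let $K=\C(\Sigma)$ and $y=v_1|_K$.

\begin{lem}\label{lem-trdeg}
The field $K$ is generated by $q+5$ elements, and the residue field of $y$ has transcendence degree at least $q+3$.
\end{lem}
\begin{proof}
By \eqref{eq-cert}, the $H_{F,0}$ are not needed as field generators. This gives the first claim.

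Inside a completed algebraic closure of $({\rm Frac}\,R,v_1)$, let $K'$ be the closure of the algebraic closure of $K$. Its residue field is algebraic over that of $y$. It contains $x_0,x_1$ and the rational powers of $a,b,c$, hence all elements of $R$ that do not involve $w$. It therefore contains the first $4\ell$ variables $w_\bullet$, then all elements of $R$ that involve only these, and then the remaining variables. The residues of $a/b^2$, $c/b$, $bx_0$, $w_1,\dots,w_q$ are algebraically independent.
\end{proof}

\subsection{A sequence of nef divisors}

We now consider functions of a real valuation $v$ of $K/\C$. Call such a function linear if it is a rational combination of functions $v(g)$ with $g\in K^*$. A function obtained from linear ones by finitely many rational combinations, maxima and minima has the form $v\mapsto v(D)$, for a $\Q$-divisor $D$ on any sufficiently high smooth projective model of $K$. We use the same letter for the function and the divisor. A finite maximum of linear functions is semiample.

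Put
\[
h=\max\big(0,\max_{g\in\Sigma}(-v(g))\big),\qquad t_j=v(\theta_j),\qquad\rho=\min_jt_j.
\]
The divisor $h$ is semiample and big. Let $\Omega=\{\rho>2h\}$, and say that $j$ is minimal for $v$ if $t_j=\rho$. Define linear functions $\alpha_k,\beta_k,\xi_k$ by
\[
t_k=\alpha_k+\beta_k,\qquad t_{k+1}=d^{-1}\alpha_k+d^2\beta_k,\qquad\xi_k=v(U_k^+/\theta_k^2).
\]
Finally put $z_k=Z_k/\theta_k^2\in K$, $r_{k,i}=r_i(z_k,z_{k+1})$ and $\bar r_k=\max(r_{k,0},r_{k,1})$. Below, $C$ denotes positive constants that depend only on $d$. We take $k_*$ so large that $M_*$ is large compared with all of them.

\begin{lem}\label{lem-charts}
Let $v\in\Omega$ and let $j$ be minimal for $v$.
\begin{enumerate}[(a)]
\item If $k\notin\{j-1,j,j+1\}$, then $t_k>3\rho/2$.
\item If $k\in\{j-1,j,j+1\}$, then $C^{-1}\rho\le\alpha_k,\beta_k\le C\rho$ and $|\xi_k|,\bar r_k\le C\rho$.
\item If $k\in\{j-1,j\}$, then
\[
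\alpha_{k+1}=d^{-1}\alpha_k,\quad\beta_{k+1}=d^2\beta_k,\quad\xi_{k+1}=d\xi_k,\quad r_{k+1,i}=r_{k,i+1}\ \ (i\in\Z).
\]
\end{enumerate}
\end{lem}
\begin{proof}
All elements of $\Sigma$ have value greater than $-\rho/2$. So \eqref{eq-cert} gives $v(F)>(M_F-\frac12)\rho$. For $F=\theta_j\theta_k$ this is (a).

If $t_k\le C\rho$, the two monomials of \eqref{eq-R1} at the index $k$ must have the same value, that is
\[
dt_{k+1}+d^2t_{k-1}=(d^3+1)t_k.
\]
Apply this for $k=j$ and then for $k=j\pm1$. We get $t_k\le C\rho$ for $j-2\le k\le j+2$. We also get the first two identities in (c), since the recursion has characteristic roots $d^{-1}$ and $d^2$. The inequalities $t_{j\pm1}\ge t_j$ now read
\[
(d^2-1)\beta_j\ge(1-d^{-1})\alpha_j,\qquad(d-1)\alpha_j\ge(1-d^{-2})\beta_j.
\]
Together with $\alpha_j+\beta_j=\rho$, they give the bounds on $\alpha_k$ and $\beta_k$.

In the same way, for $j-2\le k\le j+2$, the first element of \eqref{eq-R2} gives $v(U_k^+)+v(U_k^-)=4t_k$. Both summands exceed $-\rho/2$, so $|\xi_k|\le C\rho$. The second element then gives the third identity in (c).

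In the same range, $v(z_k)\ge-\rho/2-2t_k\ge-C\rho$. For $k\in\{j-1,j\}$, \eqref{eq-R3} gives $v(z_{k+2}+z_k-z_{k+1}^d)\ge(M_*-C)\rho$. Apply Lemma \ref{lem-Henon}(b) to $(z_{k+1},z_{k+2})$ and $(z_{k+1},z_{k+1}^d-z_k)$ to get the last identity.
\end{proof}

For $i\in\Z$ and a large integer $N$, put
\[
Q_{k,i,N}=2d^i\xi_k-d^{2i}\beta_k+d^{-N}(r_{k,i+N}-d^{-i}\alpha_k).
\]
This is a maximum of at most two linear functions. Let $v\in\Omega$, and let $k$ be equal or adjacent to a minimal index. By Lemma \ref{lem-Henon}(a), $d^{-N}r_{k,i+N}\le(d^i+d^{-i-2N})\bar r_k$. For $N$ large, independently of $v$, Lemma \ref{lem-charts}(b) therefore gives
\begin{equation}\label{eq-Q}
Q_{k,i,N}\le d^i(2\xi_k+\bar r_k)-d^{2i}\beta_k-\tfrac12d^{-N-i}\alpha_k.
\end{equation}
This is negative for $|i|>i_N$, with $i_N$ independent of $v$. Define the semiample divisor
\[
\Psi_{k,N}=\max\big(0,\max_{|i|\le i_N}Q_{k,i,N}\big).
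\]
For $v$ and $k$ as above, the maximum may be taken over all $i\in\Z$. So by Lemma \ref{lem-charts}(c) it does not depend on the choice of such $k$. We denote this function on $\Omega$ by $\Psi_N$.

Maximizing over $d^i$ in \eqref{eq-Q} gives $\Psi_N\le(\xi_k+\bar r_k/2)^2/\beta_k$. By Lemma \ref{lem-charts}(b), there is an integer $C_1\ge1$, independent of $N$, such that for these $v$ and $k$
\begin{equation}\label{eq-Psi}
\Psi_N\le C_1\rho/2,\qquad\Psi_N\le\beta_k+C_1(|\xi_k-\beta_k|+\bar r_k).
\end{equation}
Now define, for all valuations of $K$,
\begin{align*}
P_N&=\max\Big\{C_1h,\ \max_k\min\big(\Psi_{k,N},\,C_1(3\rho/2-t_k)\big)\Big\},\\
D&=\max\Big\{C_1h,\ \min\big(C_1\rho/2,\,|\beta_0|+C_1(|\xi_0-\beta_0|+\bar r_0+t_0-\rho)\big)\Big\}.
\end{align*}

\begin{prop}\label{prop-nef}
We have $P_N=\max(C_1h,\Psi_N)$ on $\Omega$ and $P_N=C_1h$ outside $\Omega$. The divisor $P_N$ is nef and big, and $P_N\le D$.
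\end{prop}
\begin{proof}
Outside $\Omega$ we have $3\rho/2-t_k\le\rho/2\le h$, so $P_N=C_1h\le D$. On $\Omega$, the formula for $P_N$ follows from Lemma \ref{lem-charts}(a) and the first bound in \eqref{eq-Psi}. If $0$ is equal or adjacent to a minimal index, \eqref{eq-Psi} gives $\Psi_N\le D$. Otherwise $t_0-\rho>\rho/2$, and the first bound alone gives $\Psi_N\le D$. Since $P_N\ge C_1h$, it is big.

Work on a model where $h$, $\rho$, $P_N$ and the $\Psi_{k,N}$ are divisors. Let $\Gamma$ be an irreducible curve. If $\Gamma$ is not contained in the support of the effective divisor $P_N-C_1h$, then $P_N\cdot\Gamma\ge C_1h\cdot\Gamma\ge0$.

Suppose it is contained in that support. Then every valuation centred at a point of $\Gamma$ satisfies $P_N>C_1h$. So it lies in $\Omega$ and satisfies $P_N=\Psi_N$. An index $k$ is minimal for $v$ exactly when the centre of $v$ lies outside the effective divisor $t_k-\rho$. Hence an index that is minimal at some point of $\Gamma$ is minimal at its generic point. By Lemma \ref{lem-charts}(a), all these indices lie in one set $\{j,j+1\}$. Thus $P_N=\Psi_{j,N}$ on all valuations centred at points of $\Gamma$, and the two divisors agree near $\Gamma$. We conclude that $P_N\cdot\Gamma=\Psi_{j,N}\cdot\Gamma\ge0$.
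\end{proof}

Next we evaluate along the ray $v_T$, where $h=0$. Take first $T\in\{0,1\}$. The terms with $|i|\ge\ell-1$ in our series, and $\eta$, have order at least $d^{\ell-1}$. So by \eqref{eq-tau} and Lemma \ref{lem-Henon}(b), $0$ is the only minimal index and
\begin{equation}\label{eq-values}
\alpha_0=1+T,\qquad\beta_0=\xi_0=1,\qquad r_{0,i}=Td^{-i}\quad(i\ge0).
\end{equation}
In particular $D(v_0)=1$.

\begin{prop}\label{prop-upper}
If $g\in K^*$ and $m>0$ satisfy $\dv(g)+mD\ge0$, then $-y(g)\le m$.
\end{prop}
\begin{proof}
Fix an integer $k\ge mC_1/2$. On valuations that are nonnegative on $\C[\Sigma]$, we have $h=0$ and $D\le C_1t_j/2$ for every $j$. So $g\theta_j^k$ is integral over $\C[\Sigma]$. Hence there is a nonzero $s\in R$ with $s(g\theta_j^k)^l\in R$ for all $l\ge1$. The functions $l^{-1}v_T(s)+v_T(g\theta_j^k)$ are concave in $T$, and therefore so is $v_T(g\theta_j^k)$.

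Given $T_0\ge0$, let $i$ minimize $v_{T_0}(\tau_i)$. The sequence \eqref{eq-tau} is strictly convex in $i$, so the other terms of $\theta_i$ have strictly larger value. Thus $v_T(\theta_i)=v_T(\tau_i)$ is affine for $T$ near $T_0$. It follows that $T\mapsto v_T(g)$ is locally concave, hence concave, on $[0,+\infty)$.

We also see that $\rho(v_T)=\min_iv_T(\tau_i)=O(T^{2/3})$ as $T\to+\infty$. So $v_T(g)\ge-mD(v_T)\ge-O(T^{2/3})$. A concave function with this lower bound is nondecreasing. Therefore $y(g)\ge v_0(g)\ge-mD(v_0)=-m$.
\end{proof}

\subsection{The model and its mixed measure}

\begin{proof}[Proof of Theorem \ref{thm-ex}]
By \eqref{eq-values} and Lemma \ref{lem-Henon}(d), the functions $z_0,z_1$ are algebraically independent and $y$ restricts to $\nu$ on $\C[z_0,z_1]$. Put $n=q+5$. By Lemma \ref{lem-trdeg}, there are $g_3,\dots,g_n\in K$ of value $0$ whose residues are algebraically independent. Since $\nu$ has residue field $\C$, the restriction of $y$ to $\C[z_0,z_1,g_3,\dots,g_n]$ is the Gauss extension $\tilde\nu$ of $\nu$. In particular $K$ has transcendence degree $n$, and it is rational.

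Let $X$ be a smooth projective model of $K$ on which $D$ is a $\Q$-divisor and $z_0,g_3,\dots,g_n$ are morphisms to $\PP^1$. Choose a smooth very ample prime divisor $E$ such that $L=D+E$ is ample. Since $D$ is big, there are $g_*\in K^*$ and $m_*>0$ with $\dv(g_*)+m_*D\ge E$. Fix a positive integer $\Lambda\ge m_*+y(g_*)$, and put
\[
f=\max(-v(E),-\Lambda),\qquad\phi=P(f)\in\CPSH(L).
\]
The function $f$ is a model function on the blowup of $\mathcal I_E+(t^\Lambda)$. So, up to an additive constant, $\phi$ is the metric of a big model. Away from $\supp\,L$, it has the local potential $u(v)=\phi(v)+v(L)$.

\medskip\noindent
{\it Step 1: $u\ge P_N$ on valuations, and $u(y)\le1$.}
If $\dv(g)+mD\ge0$, then $g$ defines a section $s$ of $mL$ with $m^{-1}\log|s|\le-v(E)$. So $\max(m^{-1}\log|s|,-\Lambda)\le f$, and hence $u(v)\ge-v(g)/m$. On a model above $X$, write $P_N$ as the sum of an ample divisor and an effective divisor $F$. For small rational $\epsilon>0$, the divisor $P_N-\epsilon F$ is ample and at most $D$. Choosing a section of a multiple of it that does not vanish at the centre of $v$, we get $u(v)\ge P_N(v)-\epsilon v(F)$. Now let $\epsilon\to0$.

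For the second inequality, let $s$ be the section of $mL$ given by $g\in K^*$, and suppose that $\log|s|+\lambda\le mf$ with $\lambda\in\Q$. Evaluating at the trivial valuation and at $\Lambda\,\ord_E$, we get $\lambda\le0$ and $\ord_E(s)\ge m-k$, where $k=-\lambda/\Lambda$. After taking a power of $s$ we can assume that $k$ is an integer. Then $\dv(g)+mD+kE\ge0$, so
\[
\dv(gg_*^k)+(m+km_*)D\ge0.
\]
Proposition \ref{prop-upper} gives $-y(g)\le m+k(m_*+y(g_*))\le m-\lambda$. Taking the supremum over $(s,\lambda)$, we get $u(y)\le1$.

\medskip\noindent
{\it Step 2: contact with the Green function.}
Let $\pi=(z_0,z_1,g_3,\dots,g_n)$. Take a Zariski open subset of $X\setminus\supp\,L$ on which $\pi$ is \'etale and the nonzero elements of $\Sigma$ are invertible. In its analytification, let $V$ be the open set where $\rho>2h$ and $0$ is the only minimal index. It contains $y$. On valuations in $V$ we have $u\ge P_N\ge Q_{0,0,N}$. Let $N\to+\infty$. By density and continuity,
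\[
u\ge2\xi_0-\beta_0+G(z_0,z_1)\quad\text{on }V.
\]
At $y$ the right-hand side equals $1$ by \eqref{eq-values}, so equality holds there. The function $2\xi_0-\beta_0$ is a rational combination of logarithms of invertible functions, so its $\ddc$ vanishes. Put
\[
S=\ddc\max(\log|z_0|,1)\wedge\bigwedge_{i=3}^n\ddc\log^+|g_i|.
\]
By \eqref{eq-contact}, $(\ddc u\wedge S)(\{y\})\ge(\ddc G\wedge S)(\{y\})$.

\medskip\noindent
{\it Step 3: $(\ddc G\wedge S)(\{y\})\ge1/d$.}
The functions
\[
G_N=d^{-N}\max(\log|x_N(z_0,z_1)|,d^{-N})
\]
converge to $G$ locally uniformly. The polynomial $x_N$ is monic of degree $d^{N-1}$ in $x_1$. So $(x_0,x_1,g)\mapsto(x_0,x_N,g)$ is a finite map of affine $n$-space of degree $d^{N-1}$. Let $F_N$ be its fibre over the Gauss point with logarithmic radii $(1,d^{-N},0,\dots,0)$. The local degrees at the points of $F_N$ add up to $d^{N-1}$.

By Lemma \ref{lem-Henon}(c), the points of $F_N$ satisfy $r_i=d^{-i}$ for $0\le i\le N$. Each of them is the Gauss extension of its restriction to $\C[x_0,x_1]$, because $\C(x_0,x_1)$ is algebraic over $\C(x_0,x_N)$. By compactness of polydiscs and Lemma \ref{lem-Henon}(d), every neighbourhood of $\tilde\nu=\pi(y)$ contains $F_N$ for large $N$.

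Let $W\subset V$ be a compact neighbourhood of $y$. An \'etale morphism is open on analytifications, so $F_N\subseteq\pi(W)$ for large $N$. Local degrees are multiplicative, so \eqref{eq-Gauss} gives
\[
(\ddc G_N\wedge S)(W)\ge d^{-N}d^{N-1}=1/d.
\]
Let $N\to+\infty$ and then shrink $W$ to $y$.

\medskip\noindent
{\it Step 4: conclusion.}
Take a rational $\epsilon>0$ such that $L-\epsilon z_0^*\mathcal O(1)$ and all the $L-\epsilon g_i^*\mathcal O(1)$ are ample. Then
\[
\psi=\epsilon\big(\max(\log|z_0|,1)-\log^+|z_0|\big)\in\cH(L).
\]
By multilinearity, $\MA(\phi,\psi,\phi_\triv,\dots,\phi_\triv)\ge\epsilon^{n-1}\ddc u\wedge S$ on $V$. So this measure has an atom at $y$. The value group of $y$ contains every $d^{-i}$, whereas a quasi-monomial valuation has a finitely generated value group. Finally, multiplying $L,\phi,\psi$ by an integer makes $L$ a line bundle.
\end{proof}

\appendix

\section{Finite entropy is not a convex condition}

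\begin{prop}\label{prop-app}
Let $X=\PP^1\times\PP^1$ and $L=\mathcal O(1,1)$. For every increasing function $\chi:[0,+\infty)\to[0,+\infty)$ there is $\phi\in\CPSH(L)$, with $\MA(\phi)$ carried by $X^\dv$, such that
\[
\int\chi(A_X)\,\MA(\phi)<+\infty,\qquad{\bf H}^\NA\Big(\frac{\phi+\phi_\triv}{2}\Big)=+\infty.
\]
\end{prop}
\begin{proof}
Let $(w,z)$ be affine coordinates. Choose integers $1=N_1<N_2<\cdots$ and disjoint sets $S_j\subset\C$ with $N_j$ elements. Put $\epsilon_j=1/N_j$ and $\sigma_j=2^{-j}/N_j$. Set $x=v(\{w=0\})$ and $y_j=\sum_{p\in S_j}v(\{z=p\})$. Since $\sum\sigma_jN_j=1$, the functions
\[
\phi_m=\max_{1\le k\le m}\Big(-(1-\epsilon_k)x-\epsilon_k-\sum_{j<k}\sigma_jy_j\Big)
\]
lie in $\cH(L)$. We have $\phi_m\le\phi_{m'}\le\phi_m+\epsilon_m$ for $m'\ge m$. So they converge uniformly to some $\phi\in\CPSH(L)$.

The function $\phi_m$ is toroidal for the normal crossing divisor formed by $\{w=0\}$ and the fibres over $\bigcup_{j<m}S_j$. Its measure is carried by the vertices of the induced subdivision. These are the trivial valuation, $\ord_{\{w=0\}}$, and the points
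\[
\sigma_j^{-1}(\epsilon_j-\epsilon_m)\,\ord_{\{z=p\}},\qquad p\in S_j,\ j<m.
\]
Near such a point, the gradients of the local potential in the variables $(\log|w|,\log|z-p|)$ span a right triangle with horizontal side $\epsilon_j-\epsilon_m$ and vertical side $\sigma_j$. Those of the trivial potential $\log^+|w|$ span a horizontal unit segment. Taking mixed areas, this point has mass $(\epsilon_j-\epsilon_m)\sigma_j$ for $\MA(\phi_m)$ and mass $\sigma_j$ for $\MA(\phi_m,\phi_\triv)$.

Let $m\to+\infty$. Apart from two points with $A_X\le1$, the measure $\MA(\phi)$ is carried by the sets $\{2^j\ord_{\{z=p\}};\,p\in S_j\}$. On the $j$-th set $A_X=2^j$. This set has mass $2^{-j}/N_j$ for $\MA(\phi)$ and mass $2^{-j}$ for $\MA(\phi,\phi_\triv)$. So $\int\chi(A_X)\,\MA(\phi)$ is finite if $N_j$ grows fast enough, while $\int A_X\,\MA(\phi,\phi_\triv)=+\infty$. We conclude using $\MA((\phi+\phi_\triv)/2)\ge\frac12\MA(\phi,\phi_\triv)$.
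\end{proof}

\end{document}
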